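# Can $SU(2)_L$ breaking hide flavor changing neutrino interactions from charged lepton data?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tau decays constrain flavor changing neutrino interactions (FCNIs) only to the extent that $SU(2)_L$ breaking is under control. We bound this breaking for any number of heavy scalar mediators with arbitrary mixing and flavor structure, at tree level and to all orders in the Higgs vacuum expectation value $v$. If multiplets of different hypercharge do not mix, the flavor matrices $N$ and $C$ of the neutrino and charged lepton couplings obey
$$\mathrm{tr}\,(NC^{-1}+CN^{-1}-2)\le \frac{48\pi^2v^2\,\Delta\rho}{n\,m^2},$$
where $m$ is the lightest mediator mass and $n$ is the number of colors. The constant is optimal. For more general potentials we derive bounds from unitarity and vacuum stability. With inputs based on published limits, leptoquarks above 2 TeV give $|\epsilon_{\mu\tau}|<1.4\times10^{-3}$ in the first case, even if their couplings are fine-tuned. This is below the IceCube limit. We also show that cancellations between scalar and vector exchange are limited by a positive, measurable angular slope.

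## I. Introduction

The atmospheric neutrino anomaly is now known to be due to oscillations, and FCNIs are sought as a correction to them. We write the new interactions as
$$
\mathcal L=-\frac{2}{v^2}\sum_f\Big[(\epsilon^f_\nu)_{\alpha\beta}\,\bar\nu_\alpha\gamma^\rho\nu_\beta+(\epsilon^f_\ell)_{\alpha\beta}\,\bar\ell_\alpha\gamma^\rho\ell_\beta\Big]\bar f\gamma_\rho f .\tag{1.1}
$$
Here $v^{-2}=\sqrt2G_F$, the leptons $\nu_\alpha,\ell_\alpha$ ($\alpha=\mu,\tau$) are left-handed, and $f$ is a chiral matter fermion. For isoscalar matter the relevant quark coupling is $\epsilon^q_\nu$, the sum over $u_L,d_L,u_R,d_R$. In the absence of electron couplings, IceCube finds at 90% CL [1]
$$
-4.1\times10^{-3}<(\epsilon_\nu^q)_{\mu\tau}<3.1\times10^{-3},\tag{1.2}
$$
with similar limits in the complex plane.

Bergmann, Grossman and Pierce (BGP) [2] used $SU(2)_L$ to relate $\epsilon_\nu$ to $\epsilon_\ell$. For one mediator multiplet the two differ by a ratio of squared masses, which their electroweak fit limits to less than about 7. Tau decays then restrict FCNIs to a few percent. This argument neglects mixing and assumes that different contributions do not cancel.

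Later work showed that these assumptions matter. A dimension-eight operator can generate $\epsilon_\nu$ without $\epsilon_\ell$ [3,4]. The bounds of Ref. [5] cover such operators but exclude cancellations between mediators. Ref. [6] classified the cancellations that evade the charged lepton limits. Loops connect the two sectors again, but their effects can also cancel [7,8]. Many specific models have been constrained [9–11], in some cases using the $\rho$ parameter, and models in which flavor violation starts at dimension eight were recently catalogued [12]. We know of no quantitative bound from gauge invariance that survives arbitrary mixing and cancellations. Without one, the robust limit remains (1.2).

In this paper we derive such a bound for scalar mediators. The mass ratio of BGP is replaced by an inequality between flavor matrices. It shows that any FCNI hidden from tau decays is limited by *flavor conserving* charged lepton couplings, in which scalar contributions cannot cancel.

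Section II contains this inequality, three bounds on the $SU(2)_L$ breaking that enters it, and the numerical consequences. Section III treats cancellations between scalars and vectors. Section IV summarizes the results and their scope.

## II. FCNIs induced by an arbitrary scalar sector

### A. Formalism

Let $X$ be one of the multiplets $e_R$, $u_R$, $d_R$, $Q=(u_L,d_L)$ or $L_e=(\nu_e,e_L)$, and let $f$ run over its components. Define $B(\psi,f)=\bar f\psi$ for right-handed $f$ and $B(\psi,f)=\overline{f^c}\psi$ for left-handed $f$.

We collect in a column $\Phi$ all new scalars with the color of this bilinear, and denote the number of colors by $n$. The fields $\Phi$ carry an arbitrary reducible representation $T_a$ of $SU(2)_L$. We assume a renormalizable potential with no term linear in the new scalars. They therefore have no vacuum expectation values and do not mix with the Higgs doublet $H$. The relevant terms are
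$$
-\mathcal L=\Phi^\dagger M^2\Phi+\sum_{\alpha,f}\Big[\Phi^\dagger a_{\alpha f}\,B(\nu_\alpha,f)+\Phi^\dagger b_{\alpha f}\,B(\ell_\alpha,f)+\text{h.c.}\Big].\tag{2.1}
$$
The matrix $M^2$ is the full mass matrix after symmetry breaking. It is positive and conserves electric charge, and $m$ is the smallest eigenvalue of $M$. If colorless fields mix with conjugate fields, $\Phi$ lists both and the mass term carries a factor $1/2$. The formulas for the couplings below are unchanged.

We combine the $a_{\alpha f}$ into one vector $a_\alpha$ with an extra index $f$, and likewise for $b_\alpha$. A superscript $X$ denotes a sum over $f$. Integrating out $\Phi$ and applying a Fierz transformation gives $\epsilon_\nu^X=s_XN$ and $\epsilon_\ell^X=s_XC$, with
$$
N_{\alpha\beta}=\frac{v^2}{4}\,a_\alpha^\dagger M^{-2}a_\beta,\qquad C_{\alpha\beta}=\frac{v^2}{4}\,b_\alpha^\dagger M^{-2}b_\beta .\tag{2.2}
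$$
The sign is $s_X=+1$ for right-handed $X$ and $s_X=-1$ for left-handed $X$. Both $N$ and $C$ are positive semidefinite, so different scalars cannot cancel in their diagonal elements.

Gauge invariance of the Yukawa couplings means that $(a_\alpha,b_\alpha)$ is a doublet of the total isospin $I=T+t$, where $t$ acts only on the index $f$. Thus $a_\alpha=I_+b_\alpha$ and $b_\alpha=I_-a_\alpha$. Since $t$ commutes with $M^2$,
$$
a_\alpha^\dagger M^{-2}a_\beta-b_\alpha^\dagger M^{-2}b_\beta=a_\alpha^\dagger\,[M^{-2},T_+]\,b_\beta .\tag{2.3}
$$
This is equivalent to the exact relation
$$
(N-C)_{\alpha\beta}=\frac{v^2}{4}\,(M^{-1}a_\alpha)^\dagger K\,(M^{-1}b_\beta),\qquad K\equiv M^{-1}[T_+,M^2]M^{-1}.\tag{2.4}
$$

The matrix $K$ raises the electric charge by one unit. For each $f$, only the block of $K$ that acts on scalars with the charge of $B(\ell,f)$ enters (2.4). We call the direct sum of these one or two blocks $K_X$. We write $\|\cdot\|$ for the operator norm and $\|A\|_2^2=\mathrm{tr}A^\dagger A$.

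A flavor combination of the $a_\alpha$ vanishes exactly when the same combination of the $b_\alpha$ does. Hence $N$ and $C$ have the same kernel, which we discard. We can then choose flavor combinations $k$, not necessarily orthogonal, in which $C=1$ and $N=\mathrm{diag}(e^{\xi_k})$. The two families
$$
x_k=\tfrac v2\,e^{-\xi_k/2}M^{-1}a_k,\qquad y_k=\tfrac v2\,M^{-1}b_k
$$
are each orthonormal, and (2.4) gives $x_k^\dagger K_Xy_k=2\sinh(\xi_k/2)$. We also have $\sum_k|x_k^\dagger K_Xy_k|^2\le\sum_k|K_Xy_k|^2\le\|K_X\|_2^2$. With $\xi\equiv\max_k|\xi_k|$ it follows that
$$
2\sinh(\xi/2)\le\|K_X\|,\tag{2.5}
$$
$$
\eta_X^2\equiv\mathrm{tr}\,(NC^{-1}+CN^{-1}-2)=\sum_k4\sinh^2(\xi_k/2)\le\|K_X\|_2^2 .\tag{2.6}
$$
In particular $\xi\le\eta_X$.

By construction $N=C^{1/2}EC^{1/2}$, where $E$ is Hermitian with eigenvalues $e^{\xi_k}$. Since $\|E-1\|\le e^\xi-1$, we obtain
$$
e^{-\xi}C\le N\le e^{\xi}C,\qquad |N_{\mu\tau}-C_{\mu\tau}|\le(e^\xi-1)\sqrt{C_{\mu\mu}C_{\tau\tau}} .\tag{2.7}
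$$
The first relation is an inequality between matrices. For a single doublet, $e^\xi$ is the squared mass ratio of BGP.

The additive term in (2.7) cannot be dropped. Take two doublets $\phi_\mu,\phi_\tau$ of mass $M_0$, coupled with equal strength to $\overline{d_R}L_\mu$ and $\overline{d_R}L_\tau$ respectively. The quartic term $(\phi_\mu^\dagger\tilde H)(\tilde H^\dagger\phi_\tau)+\text{h.c.}$ mixes only the components that couple to neutrinos. If it gives an off-diagonal entry $\vartheta M_0^2$, then
$$
C=c\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad N=\frac{c}{1-\vartheta^2}\begin{pmatrix}1&-\vartheta\\-\vartheta&1\end{pmatrix}.\tag{2.8}
$$
This model realizes the operator of Refs. [3,4]. It has $N_{\mu\tau}\ne0$ and $C_{\mu\tau}=0$ without tuning, so no bound on their ratio exists. It saturates the second inequality in (2.7) to first order in $\vartheta$.

For quarks we add the three multiplets $X=u_R,d_R,Q$ and set $\eta^2=\sum_X\eta_X^2$. Convexity gives $e^{\eta_X}-1\le(\eta_X/\eta)(e^\eta-1)$. The Schwarz inequality then yields
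$$
|(\epsilon_\nu^q)_{\mu\tau}|\le|(\epsilon_\ell^q)_{\mu\tau}|+(e^\eta-1)\,\Sigma,\qquad \Sigma^2\equiv\sum_XC^X_{\mu\mu}C^X_{\tau\tau}.\tag{2.9}
$$

### B. Experimental constraints

The decay $\tau\to\mu\omega$ probes the same isoscalar vector current as neutrino propagation. Tensor and dipole operators can interfere with it, so we allow for an arbitrary amplitude $g$ of that type. Let $\epsilon=(\epsilon_\ell^q)_{\mu\tau}$ and $x=m_\omega^2/m_\tau^2=0.194$. For $m_\mu=0$ and an ideally mixed $\omega$, the rate into left-handed muons is
$$
\Gamma=\frac{G_F^2f_\omega^2m_\tau^3}{32\pi}(1-x)^2\Big[\,|\epsilon-\sqrt x\,g|^2+2\,|\sqrt x\,\epsilon-g|^2\Big].\tag{2.10}
$$
The two terms correspond to longitudinal and transverse $\omega$ mesons. They cannot vanish together: the minimum of the bracket over $g$ is $2(1-x)^2|\epsilon|^2/(2+x)$. With $f_\omega=197$ MeV [13] we find $\mathrm{BR}\ge0.050\,|\epsilon|^2$. The Belle limit $\mathrm{BR}(\tau\to\mu\omega)<3.9\times10^{-8}$ [14] therefore implies
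$$
|(\epsilon_\ell^q)_{\mu\tau}|<8.8\times10^{-4}.\tag{2.11}
$$

The diagonal couplings are constrained by Drell–Yan production, in which different quark flavors and chiralities do not interfere. The single-operator dimuon limits of Ref. [15] correspond to $|(\epsilon_\ell^f)_{\mu\mu}|\le1.1\times10^{-3}$. For left-handed taus and light quarks, Ref. [16] finds operator scales of at least 3 TeV, which corresponds to $|(\epsilon^f_\ell)_{\tau\tau}|\le3.4\times10^{-3}$.

These are contact limits. At spacelike momentum transfer $t$, positivity ensures that the propagators reduce a diagonal coupling by at most a factor $1+|t|/m^2$. We allow a factor of two, which covers $|t|\le(2\ \mathrm{TeV})^2$ for $m\ge2$ TeV. We thus adopt, for each chiral quark,
$$
|(\epsilon_\ell^f)_{\mu\mu}|\le c_\mu=2.2\times10^{-3},\qquad|(\epsilon_\ell^f)_{\tau\tau}|\le c_\tau=7\times10^{-3}.\tag{2.12}
$$
This gives $\Sigma\le\sqrt{6c_\mu c_\tau}=0.0096$. The values (2.12) are inputs to our numerical estimates and not the result of a joint fit. As in Ref. [2], we neglect Cabibbo mixing and running.

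Finally, the electroweak fit of Ref. [17] gives $T=0.02\pm0.05$ for $U=0$, with $S$ free. We use $\Delta\rho=\alpha T<10^{-3}$.

### C. Constraining $SU(2)_L$ breaking

It remains to bound $K$. We do so for three classes of potentials. None of the bounds depends on the number of multiplets.

**(a) No mixing between different hypercharges.** Mixing among multiplets of equal hypercharge is unrestricted, including mixing of singlets with triplets.

The one-loop contribution of scalars to $\rho$ is known [18,19]. We rederive it in a convenient form. In a constant Euclidean gauge field $A_\mu T$, the energy density is $n\int_k\mathrm{tr}\ln[(k+AT)^2+M^2]$. Let $R=(k^2+M^2)^{-1}$. The term of order $A^2$ in $d$ dimensions is
$$
nA^2\int_k\mathrm{tr}\Big[T^2R-\frac2d\,k^2\,TRTR\Big]=\frac{nA^2}{d}\int_kk^2\,\|[T,R]\|_2^2 ,\tag{2.13}
$$
where we integrated the first term by parts. The right-hand side converges at $d=4$.

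The generator coupled to the $Z$ commutes with $M^2$, so the $Z$ mass is not shifted. For the $W$ we use $\|[T_1,R]\|_2^2=\frac12\|[T_+,R]\|_2^2$. In the mass basis, with $z=k^2$, this gives
$$
\Delta\rho=\frac{n}{16\pi^2v^2}\sum_{ij}|K_{ij}|^2\int_0^\infty\frac{m_i^2m_j^2\,z^2\,dz}{(z+m_i^2)^2(z+m_j^2)^2}.\tag{2.14}
$$
Replace both masses in the denominator by the larger one, and use $\int_0^\infty z^2dz/(z+y)^4=1/(3y)$. The integral is then seen to be at least $\frac13\min(m_i^2,m_j^2)$.

The five multiplets $X$ couple to scalars with different $|Y|$, namely $\frac12,\frac76,\frac16,\frac13,1$. Their blocks $K_X$ can therefore be taken in disjoint sets of fields, and all other scalars add non-negative terms to (2.14). Together with (2.6), this gives our main result:
$$
\boxed{\ \sum_Xn_Xm_X^2\,\eta_X^2\le\sum_Xn_Xm_X^2\|K_X\|_2^2\le48\pi^2v^2\,\Delta\rho\ }\tag{2.15}
$$
Here $\Delta\rho$ is the contribution of the new scalars.

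The constant cannot be lowered. In the model (2.8), to leading order in $\vartheta$, one has $\eta^2=2\vartheta^2$ and $\Delta\rho=2n\vartheta^2M_0^2/(48\pi^2v^2)$, so (2.15) becomes an equality. For leptoquarks we obtain
$$
\eta\le\frac{4\pi v\sqrt{\Delta\rho}}{m}<\frac{98\ \mathrm{GeV}}{m}.\tag{2.16}
$$

**(b) No trilinear terms.** If different hypercharges mix, $\Delta\rho$ can vanish or be negative [19]. Another sector could also cancel it. We therefore give a bound that does not use $\Delta\rho$.

Assume that baryon and lepton number are conserved and that the field-dependent mass matrix $M^2(H)$ has no term linear in $H$. The second condition follows from the first if every new multiplet couples to a standard fermion bilinear. Fields with the same baryon and lepton number then have either all integer or all half-integer isospin.

Write $H=(G^+,(v+h)/\sqrt2)$. Gauge covariance, $M^2(UH)=UM^2(H)U^\dagger$, fixes the term linear in $G^+$ at $h=0$. The $H$-dependent part of $M^2$ is a homogeneous quadratic, so this term scales as $v+h$:
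$$
V\supset\frac{\sqrt2}{v}\Big(1+\frac hv\Big)G^+\,\Phi^\dagger[T_+,M^2]\Phi+\text{h.c.}\tag{2.17}
$$
The high-energy $s$-wave amplitude for $hG^+\to\Phi_i\Phi_j^*$ thus has modulus $\sqrt2\,|[T_+,M^2]_{ij}|/(16\pi v^2)$ for each color.

We impose the usual tree-level unitarity condition [20]: with gauge couplings neglected, the eigenvalues of the $s$-wave matrix have modulus at most $1/2$. Each column of that matrix then has norm at most $1/2$. The blocks $K_X$ differ in electric charge, baryon number or lepton number, so they describe distinct final states. Using $|K_{ij}|\le|[T_+,M^2]_{ij}|/m^2$, we find
$$
\sum_Xn_Xm_X^4\,\eta_X^2\le\sum_Xn_Xm_X^4\|K_X\|_2^2\le32\pi^2v^4 .\tag{2.18}
$$
For leptoquarks this is $\eta\le0.62\ \mathrm{TeV}^2/m^2$.

**(c) General potential.** We now allow trilinear terms and the violation of baryon and lepton number. We require unitarity as in (b), and that the electroweak vacuum, at $V=0$, be the global minimum of the tree-level potential. Limiting trilinear couplings in this way is an old idea [21].

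Take $H=(i\chi,v)/\sqrt2$. By gauge covariance,
$$
M^{-1}M^2(H)M^{-1}=1+\frac{\chi}{v}\,i(K-K^\dagger)+O(\chi^2).
$$
Let $\kappa=\|K-K^\dagger\|$. Each block of $K$ is also a block of $K-K^\dagger$, so $\kappa\ge\|K\|$. Let $\psi$ be a unit eigenvector of $i(K-K^\dagger)$ with eigenvalue of modulus $\kappa$. We can arrange that the eigenvalue is $-\kappa$ by reversing the sign of $\chi$.

Set $\Phi=\pm m\chi M^{-1}\psi/\sqrt2$. For self-conjugate fields, use a real basis, in which $\psi$ can be chosen real, and omit the $\sqrt2$. Averaging $V$ over the two signs removes the terms cubic in $\Phi$.

Along any canonically normalized real direction $\varphi$, the quartic part of $V$ is $\lambda\varphi^4/4!$, and unitarity requires $|\lambda|\le16\pi$. Our displacement from the vacuum has $\varphi^2\le2\chi^2$. Hence, for all real $\chi$,
$$
0\le\overline V\le\frac{m^2\chi^2}{2}\Big[1-\frac{\kappa\chi}{v}+\frac{16\pi}{3}\frac{\chi^2}{m^2}\Big].\tag{2.19}
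$$
The discriminant of the bracket cannot be positive. With (2.5), this gives
$$
2\sinh(\xi/2)\le\|K\|\le8\sqrt{\frac\pi3}\,\frac vm\simeq\frac{2.0\ \mathrm{TeV}}{m}.\tag{2.20}
$$

### D. Resulting limits

For cases (a) and (b) we insert (2.11) and (2.12) into (2.9). For case (c) we sum (2.7) directly, which replaces the last term of (2.9) by $4(e^\xi-1)\sqrt{c_\mu c_\tau}$.

We can also bound $\epsilon'=(\epsilon_\nu^q)_{\tau\tau}-(\epsilon_\nu^q)_{\mu\mu}$. The signs $s_X$ and the first relation in (2.7) give $|\epsilon'|\le2e^\xi(c_\mu+c_\tau)$, with $\xi$ the largest value among the quark multiplets.

| Case | $\lvert(\epsilon_\nu^q)_{\mu\tau}\rvert$, $m\ge2$ TeV | $\lvert(\epsilon_\nu^q)_{\mu\tau}\rvert$, $m\ge5$ TeV | $\lvert\epsilon'\rvert$, $m\ge2$ TeV |
|---|---|---|---|
| (a) | $1.4\times10^{-3}$ | $1.1\times10^{-3}$ | 0.020 |
| (b) | $2.5\times10^{-3}$ | $1.1\times10^{-3}$ | 0.022 |
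| (c) | $2.7\times10^{-2}$ | $8.6\times10^{-3}$ | 0.049 |

*Tab. 1: Upper limits for any number of scalar leptoquarks, given the inputs of Section II B.*

The flavor changing limits in cases (a) and (b) lie inside the IceCube interval (1.2). In case (a), the part of the FCNI that can be hidden from tau decays is below $5\times10^{-4}$, which is less than the present tau decay limit itself. In case (c) we do not improve on (1.2). Even there, no tuning can reach the values of order $0.1$ that BGP set out to exclude.

For right-handed electrons, $\mathrm{BR}(\tau\to\mu e^+e^-)<1.8\times10^{-8}$ [22] gives $|C_{\mu\tau}|<3.2\times10^{-4}$. The LEP contact limits $\Lambda>2.2$ TeV [23] give $C_{\alpha\alpha}<2\pi v^2/\Lambda^2=0.079$. In case (a), with $m\ge2$ TeV, we find $|(\epsilon_\nu^{e_R})_{\mu\tau}|<7.3\times10^{-3}$. The oscillation limit for electrons is three times (1.2).

For left-handed electrons, the sum over $L_e$ includes the unobserved $\nu_e$ component, so we separate it. Gauge invariance gives $T_+b_{\alpha e}=a_{\alpha e}+b_{\alpha\nu_e}$ and $T_-a_{\alpha e}=b_{\alpha e}$. The real part of the relative shift in the amplitude for $\ell_\alpha\to e\nu_\alpha\bar\nu_e$ is $r_\alpha=-\frac{v^2}{4}\mathrm{Re}\,(a_{\alpha e}^\dagger M^{-2}b_{\alpha\nu_e})$. Let $N^e$ and $C^e$ be the $f=e_L$ terms of (2.2). Repeating the step (2.3) gives
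$$
|N^e_{\alpha\alpha}-C^e_{\alpha\alpha}-r_\alpha|\le\|K_{L_e}\|\sqrt{N^e_{\alpha\alpha}C^e_{\alpha\alpha}} .\tag{2.21}
$$
Together with $|N^e_{\mu\tau}|^2\le N^e_{\mu\mu}N^e_{\tau\tau}$, this extends the singlet arguments of Refs. [2,5] to arbitrary mixtures of singlets and triplets. We claim no numerical improvement in this channel.

## III. Cancellations between scalar and vector exchange

Vector leptoquarks and bileptons contribute to (2.2) with the sign opposite to that of scalars. The diagonal elements of $\epsilon_\ell$ can then be tuned to zero [6]. Davidson and Sanz [24] observed that two-derivative operators survive such a tuning, and used them for order-of-magnitude estimates. We now turn that observation into an inequality.

Take $X\ne L_e$ and any number of scalar and vector mediators. Let $M^2=M_S^2\oplus M_V^2$, let $m$ be the lightest mass, and absorb a factor $\sqrt2$ into the vector couplings. The two kinds of boson carry different fermion number. In $f\bar f\to\ell_\alpha\bar\ell_\alpha$ they are therefore exchanged in different crossed channels, with momentum transfers obeying $t_S+t_V=-s$. The contact coupling is replaced by
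$$
s_X\frac{v^2}{4}\Big[b_{S\alpha}^\dagger(M_S^2-t_S)^{-1}b_{S\alpha}-b_{V\alpha}^\dagger(M_V^2-t_V)^{-1}b_{V\alpha}\Big].\tag{3.1}
$$
Applying $s_X(\partial/\partial t_S-\partial/\partial t_V)$ at low energy gives the angular slope
$$
D_\alpha=\frac{v^2}{4}\,|M^{-2}b_\alpha|^2 .\tag{3.2}
$$
Every mediator contributes to $D_\alpha$ with the same sign, as expected from general positivity bounds [25]. Neutral bosons in the $s$ channel do not contribute, because their propagators do not depend on the angle.

Let $\Delta=[T_+,M^2]$ and $\delta=\|\Delta\|$. For a single doublet, $\delta$ is the difference of the squared masses. Equation (2.3) used only gauge invariance, so it holds for each spin separately. Adding the two contributions gives
$$
|(\epsilon_\nu^X-\epsilon_\ell^X)_{\alpha\beta}|\le\frac{v^2}{4}\,\delta\,|M^{-2}a_\alpha|\,|M^{-2}b_\beta| .\tag{3.3}
$$
To eliminate $a_\alpha$, we apply the same step to $M^{-4}$:
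$$
|M^{-2}a_\alpha|^2-|M^{-2}b_\alpha|^2=(M^{-2}a_\alpha)^\dagger\big(M^{-2}\Delta+\Delta M^{-2}\big)(M^{-2}b_\alpha).\tag{3.4}
$$
The ratio $p=|M^{-2}a_\alpha|/|M^{-2}b_\alpha|$ thus satisfies $p-1/p\le2\delta/m^2$, which implies $p\le e^{\delta/m^2}$. We arrive at
$$
|(\epsilon_\nu^X-\epsilon_\ell^X)_{\alpha\beta}|\le\delta\,e^{\delta/m^2}\sqrt{D_\alpha D_\beta}.\tag{3.5}
$$

No tuning of these mediators can therefore produce an FCNI while removing both the tau decay and the slopes in $\mu^+\mu^-$ and $\tau^+\tau^-$ production. A numerical limit would require an angular fit of the kind proposed in Ref. [26], which we have not performed.

## IV. Conclusions

We have extended the gauge invariance argument of BGP from a single multiplet to an arbitrary scalar sector, without assuming that cancellations are absent. The extension rests on three results:

- The difference between the neutrino and charged lepton couplings is exactly a matrix element of the commutator $[T_+,M^2]$.
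- This matrix element is bounded by the norm of $K$ times flavor conserving couplings, to which all scalars contribute with the same sign.
- The norm of $K$ is bounded by $\Delta\rho$, by unitarity, or by unitarity together with vacuum stability, independently of the number of fields.

For leptoquarks above 2 TeV, the inputs of Section II B give $|(\epsilon_\nu^q)_{\mu\tau}|<1.4\times10^{-3}$ in case (a) and $2.5\times10^{-3}$ in case (b). These limits are an order of magnitude below the few percent of BGP and are stronger than the direct limit (1.2). Applying tau decay data to dimension-six operators alone gives a smaller number, but the example (2.8) shows that this number is not a bound on $\epsilon_\nu$ in general.

Our inequalities concern tree-level exchange. They do not cover heavy fermions, light mediators, scalars that mix with the Higgs doublet, or $SU(2)_L$ breaking in a $Z'$–$W'$ sector. The entries of Tab. 1 also depend on the adopted inputs (2.12) and on neglecting Cabibbo mixing. Large couplings to second generation quark doublets would need a separate analysis. Improved limits on $\tau\to\mu\omega$ and on Drell–Yan production can be inserted directly into (2.9).
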